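\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\HK}{\mathsf{HK}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Varieties with $\IP$-units of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
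A compact K\"ahler manifold has a $\IP^n[k]$-unit if its canonical bundle is trivial and the cohomology of its structure sheaf is $\IC[x]/x^{n+1}$ with $\deg x=k$. For $k=4$ and $n+1$ a prime power, Krug showed that such a manifold exists exactly if there is a strict Enriques variety of index $n+1$. We prove a version of this result for every $n$, in which $4$ is replaced by $2r+2$, where $r$ is the number of primes dividing $n+1$. It follows from a structure theorem for the universal cover. This theorem holds in all degrees $k$ if $n$ is even and not a power of $2$, and in a range of degrees growing with $n$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about compact K\"ahler manifolds $X$ with the following two properties:
\begin{enumerate}
\item[(C1)] $\omega_X\cong\reg_X$,
\item[(C2)] $\Ho^*(\reg_X)\cong \IC[x]/x^{n+1}$ as graded algebras, where $\deg x=k$.
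\end{enumerate}
Following Krug \cite{Krug}, we say that $X$ has a \textit{$\IP^n[k]$-unit}. The case $n=1$ is that of strict Calabi--Yau manifolds, and the case $k=2$ is that of hyperk\"ahler manifolds; see \cite[Prop.\ A.1]{HNW}. For $k>2$ the manifold is projective.

The other examples in \cite{Krug} are mostly built from \textit{strict Enriques varieties}. A strict Enriques variety of \textit{index} $m$ is the quotient of a hyperk\"ahler manifold of dimension $2(m-1)$ by a cyclic group of order $m$ acting freely. Examples of index $3$ and $4$ were found by Boissi\`ere, Nieper-Wi\ss kirchen, and Sarti \cite{BNWS} and by Oguiso and Schr\"oer \cite{OS}.

By \cite[Thm.\ 1.1]{Krug}, a strict Enriques variety of index $n+1$ yields varieties with $\IP^n[k]$-units for all even $k$. Conversely, if $n+1$ is a prime power, a variety with $\IP^n[4]$-unit yields a strict Enriques variety of index $n+1$. The converse rests on a case analysis specific to $k=4$. More is now known about Enriques manifolds covered by hyperk\"ahler manifolds of the known deformation types \cite{BGGG,MM}. However, we are not aware of a converse for other $n$, or of a description of the universal cover for $k>4$.

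Throughout, $r$ denotes the \textit{number of distinct primes dividing $n+1$}. Our first result has no arithmetic hypothesis on $n$.

\begin{theorem}\label{main}
Let $n\ge 3$. If there is a variety with $\IP^n[2r+2]$-unit, then there is a strict Enriques variety of index $an+1$ for some $1\le a\le r$. Moreover, the following are equivalent:
\begin{enumerate}
\item There is a variety with $\IP^n[2r+2]$-unit whose universal cover has no irreducible factor of dimension greater than $2n$.
\item For every even $k$, there is a variety with $\IP^n[k]$-unit whose universal cover has no such factor.
\item There is a strict Enriques variety of index $n+1$.
\end{enumerate}
\end{theorem}

For $r=1$ the condition on the factors in (i) is automatic, and we recover Krug's theorem. For arbitrary $r$, it is automatic if the factors are of known deformation type; see Proposition \ref{known}. The indices $an+1$ appear for a reason: together with a suitable automorphism of a $2n$-dimensional hyperk\"ahler manifold, a strict Enriques variety of index $an+1$ does produce varieties with $\IP^n[k]$-units; see Proposition \ref{construction}.

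Theorem \ref{main} is a consequence of the following structure theorem.

\begin{theorem}\label{structure}
Let $X$ be a variety with $\IP^n[k]$-unit, where $n\ge 3$ and $k\ge 4$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $n$ is even and not a power of $2$ (and $k$ is arbitrary).
\item $k\le 2r+2$; or $k=6$ and $n\ge 5$.
\item $n$ is prime and $k<2n$; or some prime $\ell<n$ satisfies $(k-2)(n-\ell)<2(\ell-1)$.
\item Some prime divisor of $n$ does not divide the order of $\pi_1(X)$.
\end{enumerate}
Then the universal cover of $X$ is a product of hyperk\"ahler manifolds $Y_i$ of dimensions $2na_i$, for positive integers $a_i$ with $\sum_i a_i=k/2$, and the following hold:
\begin{enumerate}
\item At least one $a_i$ equals $1$.
\item Every $Y_i$ with $a_i\ge 2$ covers a strict Enriques variety of index $a_in+1$.
\item If all $a_i$ equal $1$ and $k\ge 2r+2$, some $Y_i$ covers a strict Enriques variety of index $n+1$.
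\end{enumerate}
\end{theorem}

For large $t$, the interval $[t-t^{0.525},t]$ contains a prime \cite{BHP}. So, for large $n$, condition (c) covers all $k\le n^{0.475}$. For $k=6$, $n\ge5$, and $r\le 2$, the theorem gives an exact existence criterion; see Corollary \ref{six}. In arbitrarily high degree we obtain

\begin{cor}\label{allk}
Let $n$ be neither a power of $2$ nor a power of $3$, and let $k\ge 2r+2$. Then the universal cover of every variety with $\IP^n[k]$-unit has a hyperk\"ahler factor on which a cyclic group of order at least $5$ acts freely.
\end{cor}

Two questions remain open. We do not decide whether a $\IP^n[4]$-unit alone forces a strict Enriques variety when $r\ge 2$. We also do not know whether Theorem \ref{structure} holds in all degrees when $n$ is odd or a power of $2$.

As in \cite{Krug}, we start from the action of $\pi_1(X)$ on the Beauville--Bogomolov decomposition and from the holomorphic Lefschetz formula, used as in \cite{BNWS,OS}. In place of a case analysis, we count invariant Laurent polynomials with exponents in various boxes, and we show that the moments of the exponents of $x^j$ are polynomials in $j$. The freedom to change the box is an analogue of the replacement principle for factorisations of finite abelian groups, from the theory around Haj\'os's theorem \cite{Haj,SS}.

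Section \ref{prelim} collects notation and known facts, and Section \ref{tools} develops the two tools just mentioned. The construction is given in Section \ref{constructionsection}. In Section \ref{structuresection} we show that, under each of (a)--(d), the class $x$ is a monomial in the generators of the factors, and we then find the Enriques quotients. Section \ref{remarks} treats $k=6$, the known deformation types, and the open cases.

\section{Notations and preliminaries}\label{prelim}

\subsection{Notations and conventions}
\begin{enumerate}
\item Unless stated otherwise, $X$ is a variety with $\IP^n[k]$-unit, $n\ge 2$, $k\ge 4$, and $x$ spans $\Ho^k(\reg_X)$. Since $x^2\neq0$, the degree $k$ is even.
\item The notation $Y\in\HK_{2d}$ means that $Y$ is a compact (irreducible) hyperk\"ahler manifold of dimension $2d$.
\item For a positive integer $m$ and a prime $p$, we write $m^{(p)}$ for the largest power of $p$ dividing $m$. The group of $m$-th roots of unity is $\mu_m$.
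\item We put $\sigma_m(z)=1+z+\dots+z^{m-1}$. Its zeros are the elements of $\mu_m\setminus\{1\}$.
\item We use multi-indices: $y^\gamma=\prod_i y_i^{\gamma_i}$, $|T|=\sum_i T_i$, and $\binom\gamma T=\prod_i\binom{\gamma_i}{T_i}$. Here $0\in\IN$.
\item Numbered references to \cite{Krug} follow the arXiv version of April 2016.
\end{enumerate}

\subsection{Irreducible factors and their automorphisms}
Let $Y$ be a hyperk\"ahler manifold or a simply connected strict Calabi--Yau manifold of even dimension. Then $\Ho^*(\reg_Y)=\IC[y]/y^m$, where $y$ has even degree and $m=\chi(\reg_Y)$. If $m\ge 3$, then $Y\in\HK_{2(m-1)}$ and $\deg y=2$.

An automorphism $f$ acts on cohomology by $(f^{-1})^*$. The action on $\IC y$ is a character $\rho\colon\Aut(Y)\to\IC^*$. An automorphism $f$ of finite order is \textit{purely non-symplectic} if $\ord\rho(f)=\ord f$. The holomorphic Lefschetz number of $f$ is $\sigma_m(\rho(f))$, and it vanishes if $f$ has no fixed point. This gives the following standard fact; compare \cite[Sect.\ 2.2]{BNWS}.

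\begin{lemma}\label{lefschetz}
If $f\in\Aut(Y)$ has no fixed point, then $\rho(f)\in\mu_m\setminus\{1\}$. In particular, $\rho$ embeds every finite group acting freely on $Y$ into $\mu_m$.
\end{lemma}

We call $Y\in\HK_{2(m-1)}$ an \textit{Enriques cover} if a cyclic group of order $m$ acts freely on it. The quotients are exactly the strict Enriques varieties of index $m$; see \cite[Prop.\ 3.14]{Krug}. The next criterion is taken from the proof of \cite[Prop.\ 6.1]{Krug}.

\begin{lemma}\label{criterion}
Let $W$ be a product of manifolds $Y$ as above. Let $H$ be a finite group acting freely on $W$ with $\chi(\reg_W)=(n+1)|H|$. If there is an invariant class $x\in\Ho^k(\reg_W)$ such that $x^n$ spans $\Ho^{\dim W}(\reg_W)$, then $W/H$ has a $\IP^n[k]$-unit.
\end{lemma}
\begin{proof}
The algebra $\Ho^*(\reg_{W/H})=\Ho^*(\reg_W)^H$ lives in even degrees, so its dimension is $\chi(\reg_{W/H})=n+1$. Thus $1,x,\dots,x^n$ is a basis. The group acts trivially in top degree, so the volume form of $W$ descends.
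\end{proof}

\subsection{The universal cover}\label{setup}
Since $\chi(\reg_X)=n+1\ne0$, a Beauville--Bogomolov cover of $X$ has neither a torus factor nor a Calabi--Yau factor of odd dimension. Hence $G:=\pi_1(X)$ is finite, and the universal cover is a product $\widehat X=\prod_{i\in I}Y_i$ of manifolds as above. Every automorphism of $\widehat X$ is a permutation of isomorphic factors followed by a product of automorphisms of the factors. For these facts, see \cite[Sect.\ 3]{Bea} and \cite[Sect.\ 3.2, 5.1]{Krug}.

Put $m_i=\chi(\reg_{Y_i})$, $d_i=m_i-1$, and $d=(d_i)_{i\in I}$. Then
\begin{equation}\label{order}
A:=\Ho^*(\reg_{\widehat X})=\IC[y_i\mid i\in I]/(y_i^{m_i}),\qquad A^G=\IC[x]/x^{n+1},\qquad \prod_{i\in I} m_i=(n+1)|G|\,.
\end{equation}
The top class $y^d$ is a multiple of $x^n$, hence invariant.

The group $G$ acts on $I$, and $g\cdot y_i=\lambda_i(g)\,y_{gi}$ for scalars $\lambda_i(g)$. The stabiliser $G_i$ acts on $Y_i$, with character $\rho_i=\lambda_i|_{G_i}$. In each orbit on $I$, we choose one generator $y_i$ and take the others to be $G$-translates of it. Then
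\begin{equation}\label{normal}
\lambda_i(g)\in\rho_i(G_i)\quad\text{for all $g\in G$ and $i\in I$}\,.
\end{equation}
A \textit{cycle} of $g\in G$ is an orbit $c\subset I$ of $\langle g\rangle$, possibly of length one. We put
\[
\rho_c(g):=\prod_{j\in c}\lambda_j(g)=\rho_i\bigl(g^{|c|}\bigr)\qquad (i\in c)\,.
\]
Its order divides $\ord g$. If a quantity such as $m_i$ is constant for $i$ in a subset $J\subset I$, we denote its value by $m_J$.

\subsection{A prime close to $n$}
We use two explicit results on primes. For every integer $t\ge25$, there is a prime strictly between $t$ and $6t/5$ \cite{Nag}. For $t\ge563$, Chebyshev's function satisfies $|\vartheta(t)-t|<t/(2\log t)$ \cite[Thm.\ 4]{RS}.

\begin{lemma}\label{primes}
Let $n\ge6$ be composite with $n\neq10$, and put $w=\max\{r,2\}$. Then some prime $\ell<n$ satisfies $w(n-\ell)<\ell-1$.
\end{lemma}
\begin{proof}
For $n\le28$ we have $w=2$, and by inspection the largest prime below $n$ works. If $n\ge30$ and $r\le4$, take $t=\lfloor 5n/6\rfloor$ to get a prime with $5n/6<\ell<n$. Then $4(n-\ell)<2n/3<\ell-1$.

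If $r\ge5$, then $n+1\ge2310\cdot13^{r-5}$, so $\log n\ge r+2$. For $u=(rn+1)/(r+1)\ge563$ we get
\[
\vartheta(n)-\vartheta(u)>n-u-\frac n{\log n}\ge\frac{n-1}{r+1}-\frac n{r+2}>0\,.
\]
As $n$ is composite, there is a prime with $u<\ell<n$. The inequality $u<\ell$ is the one required.
\end{proof}

\section{Free actions and invariant monomials}\label{tools}

\subsection{Free cycles}
Let $g\in G$, and let $p$ be a prime dividing $\ord g$. We call a cycle $c$ of $g$ \textit{$p$-free} if $g^{\ord(g)/p}$ fixes some $i\in c$ and has no fixed point on $Y_i$. Conjugating by $g$ shows that this then holds for every $i\in c$.

\begin{lemma}\label{freecycle}
Let $1\neq g\in G$.
\begin{enumerate}
\item For every prime $p\mid\ord g$, the element $g$ has a $p$-free cycle.
\item If $c$ is $p$-free, then $\rho_c(g)\in\mu_{m_c}$, and $p$ divides $\ord\rho_c(g)$.
\item If $c$ is $p$-free for every prime $p\mid\ord g$, then $\langle g^{|c|}\rangle$ acts freely on $Y_i$ for $i\in c$, and its order is $\ord\rho_c(g)$.
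\end{enumerate}
\end{lemma}
\begin{proof}
Put $u=g^{\ord(g)/p}$. The cycles of $u$ have length $1$ or $p$. On the product of the factors in a cycle of length $p$, the element $u$ has the fixed points $(P,uP,\dots,u^{p-1}P)$. As $u$ has no fixed point on $\widehat X$, part (i) follows.

Let $i$ lie in a $p$-free cycle $c$, and put $h=g^{|c|}$. Then $u\in\langle g\rangle\cap G_i=\langle h\rangle$, so $h$ has no fixed point on $Y_i$ either. Lemma \ref{lefschetz} gives $\rho_i(h)\in\mu_{m_i}$ and $\rho_i(u)\neq1$. This proves (ii).

In (iii), every subgroup of prime order of $\langle h\rangle$ acts freely on $Y_i$. Hence so does $\langle h\rangle$, and Lemma \ref{lefschetz} determines its order.
\end{proof}

\subsection{Counting invariants in boxes}
The rule $g\cdot y_i=\lambda_i(g)y_{gi}$ also defines an action on Laurent polynomials in the $y_i$. The group $G$ acts on exponents $\gamma\in\IZ^I$ by permuting coordinates. An element $g$ of the stabiliser $G_\gamma$ multiplies $y^\gamma$ by $\prod_c\rho_c(g)^{\gamma_c}$, where $c$ runs through the cycles of $g$. We call $\gamma$, and its orbit, \textit{good} if $G_\gamma$ fixes $y^\gamma$. An orbit supports a non-zero invariant Laurent polynomial exactly if it is good, and this polynomial is then unique up to a scalar.

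A \textit{box} is a set $S=\prod_{i\in I}S_i\subset\IZ^I$, where the $S_i$ are finite and non-empty with $S_{gi}=S_i$ for all $g\in G$. Let $N(S)$ be the number of good orbits in $S$. For $z\in(\IC^*)^I$, put $z(c)=\prod_{i\in c}z_i$. Then
\begin{equation}\label{count}
\sum_{O\subset S\text{ good}}\frac1{|O|}\sum_{\gamma\in O}z^\gamma
=\frac1{|G|}\sum_{g\in G}\prod_c\sum_{s\in S_c}\bigl(z(c)\rho_c(g)\bigr)^s\,.
\end{equation}
Indeed, the coefficient of $z^\gamma$ on the right is $|G|^{-1}\sum_{g\in G_\gamma}\prod_c\rho_c(g)^{\gamma_c}$. This is $|G_\gamma|/|G|$ if $\gamma$ is good, and zero otherwise. For $z=(1,\dots,1)$, formula \eqref{count} computes $N(S)$.

\begin{lemma}\label{replace}
Let $S$ be a box and $p$ a prime.
\begin{enumerate}
\item If each $S_i$ is a complete residue system modulo $m_i$, then $N(S)=n+1$.
\item If each $S_i$ is a complete residue system modulo $m_i^{(p)}$, then $N(S)\le(n+1)^{(p)}$.
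\end{enumerate}
\end{lemma}
\begin{proof}
In (i), Lemma \ref{freecycle} shows that only $g=1$ contributes to \eqref{count}. Its contribution is $n+1$ by \eqref{order}.

For (ii), apply \eqref{count} to a Sylow $p$-subgroup $P$ in place of $G$. A $p$-free cycle of $1\neq g\in P$ has $1\ne\rho_c(g)\in\mu_{m_c^{(p)}}$. So the number of $P$-orbits in $S$ that are good for $P$ is $\prod_i m_i^{(p)}/|P|=(n+1)^{(p)}$. Every good $G$-orbit contains one of them.
\end{proof}

Comparing two boxes restricts the characters $\rho_i$, even on elements which do have fixed points on $Y_i$.

\begin{lemma}\label{characters}
Let $p$ be a prime. Assume that $p\nmid n+1$, or that $x$ is a multiple of $\prod_{i\in I}y_i$. Then, for every $i$ with $p\mid m_i$, the order of the character $\rho_i^{m_i}$ is a power of $p$.
\end{lemma}
\begin{proof}
Put $M=\prod_i m_i$ and $q_i=m_i^{(p)}$. Choose $e\in\IZ$ with $e\equiv1\bmod M^{(p)}$ and $e\equiv0\bmod M/M^{(p)}$, and set $e_i=e+(1-e)m_i$. Consider the boxes given by
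\[
S_i=\{se\mid0\le s<q_i\},\qquad S_i'=\{se_i\mid0\le s<q_i\}\,.
\]
By Lemma \ref{replace}(ii), we have $N(S)\le(n+1)^{(p)}$. On the other hand, $N(S')\ge(n+1)^{(p)}$. Under the first assumption, this holds because $0\in S'$ is good. Under the second, all $m_i$ equal $n+1$, and the $(n+1)^{(p)}$ constant vectors in $S'$ are good.

Suppose that $p\mid\ord g$, and let $c$ be a $p$-free cycle. By Lemma \ref{freecycle}(ii), $\rho_c(g)^{e}=\rho_c(g)^{e_c}$ is a non-trivial element of $\mu_{q_c}$. So $g$ contributes to neither count. If $p\nmid\ord g$, then $\rho_c(g)^e=1$ for all cycles. Thus
\[
N(S)=\frac1{|G|}\sum_{p\,\nmid\,\ord g}\ \prod_cq_c\,,\qquad
N(S')=\frac1{|G|}\sum_{p\,\nmid\,\ord g}\ \prod_c\sigma_{q_c}\bigl(\rho_c(g)^{m_c}\bigr)\,.
\]
For a root of unity $\zeta$ we have $|\sigma_q(\zeta)|\le q$, strictly if $q>1$ and $\zeta\ne1$. Since $N(S')\ge N(S)$, it follows that $\rho_c(g)^{m_c}=1$ whenever $p\nmid\ord g$ and $p\mid m_c$. Apply this to $g\in G_i$ and $c=\{i\}$.
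\end{proof}

\subsection{The exponents of the powers of $x$}
The good orbits in the box $B=\prod_i\{0,\dots,d_i\}$ index a homogeneous basis of $A^G$. By \eqref{order}, they are $O_0,\dots,O_n$, where $O_j$ is the set of exponents occurring in $x^j$. We have $O_0=\{0\}$ and $O_n=\{d\}$. For a function $F$ on $\IZ^I$, let $\E_j(F)$ be its mean value on $O_j$.

\begin{lemma}\label{moments}
If $F$ is a polynomial of degree at most $t$, then $j\mapsto\E_j(F)$ is given, for $0\le j\le n$, by a polynomial in $j$ of degree at most $t$.
\end{lemma}
\begin{proof}
Write $x^j=\sum_\gamma b_\gamma y^\gamma$ and $x^{n-j}=\sum_\gamma b'_\gamma y^\gamma$. Since $x^j$, $x^{n-j}$, and $y^d$ are invariant, the product $b_\gamma b'_{d-\gamma}$ is the same for all $\gamma\in O_j$.

Take new variables $u=(u_i)_{i\in I}$. Let $x_u$ be the image of $x$ under the algebra homomorphism $A\to A[u]$ given by $y_i\mapsto(1+u_i)y_i$. By the previous observation,
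\[
x_u^j\,x^{n-j}=\sum_{\gamma\in O_j}b_\gamma b'_{d-\gamma}(1+u)^\gamma\,y^d=\E_j\bigl((1+u)^\gamma\bigr)\,x^n\,.
\]
The left-hand side equals $\sum_{s=0}^n\binom js(x_u-x)^sx^{n-s}$, and $x_u-x$ lies in the ideal generated by the $u_i$. Comparing coefficients of $u^T$ expresses $\E_j\bigl(\binom\gamma T\bigr)$ as a linear combination of the $\binom js$ with $s\le|T|$, with coefficients independent of $j$. The $\binom\gamma T$ with $|T|\le t$ span the polynomials of degree at most $t$.
\end{proof}

\begin{cor}\label{momentcor}
\begin{enumerate}
\item We have $\E_j(\gamma_i)=jd_i/n$.
\item If the coordinate $\gamma_i$ is constant on $O_j$ for some $0<j<n$, then $\gamma_i=d_i/n$ on $O_1$.
\item Let $\ell\le n$ be a prime, and let $F$ be a $G$-invariant, integer-valued polynomial on $\IZ^I$ of degree less than $\ell$. Then $F(d)\equiv F(\gamma)\bmod\ell$ for $\gamma\in O_{n-\ell}$.
\end{enumerate}
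\end{cor}
\begin{proof}
Part (i) follows from the values at $j=0$ and $j=n$. The variance $\E_j(\gamma_i^2)-\E_j(\gamma_i)^2$ has degree at most two in $j$ and vanishes at $0$ and $n$. If it has a third zero, it vanishes at $j=1$. This proves (ii).

In (iii), the numbers $\E_j(F)$ are integers, because $F$ is constant on $O_j$. By Newton interpolation, $\E_j(F)$ is an integral combination of the $\binom js$ with $s<\ell$. For these, $\binom ns\equiv\binom{n-\ell}s\bmod\ell$.
\end{proof}

For a $G$-orbit $J\subset I$, the sum $\sum_{i\in J}\gamma_i$ is constant on each $O_j$. Let $\kappa_J$ be its value on $O_1$. By Corollary \ref{momentcor}(i), its value on $O_j$ is $j\kappa_J$, and
\begin{equation}\label{kappa}
|J|\,d_J=n\kappa_J\,,\qquad \kappa_J\ge1\,,\qquad \sum_J\kappa_J\le k/2\,.
\end{equation}
The last inequality holds because $\deg y_i\ge2$.

\section{Construction of varieties with $\IP^n[k]$-units}\label{constructionsection}

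The following extends two constructions of Krug. The case $a=1$ is that of \cite[Sect.\ 4.3]{Krug}, and the case $a=2$, $s=1$ is that of \cite[Sect.\ 6.3]{Krug}.

\begin{prop}\label{construction}
Let $Y/\langle f\rangle$ be a strict Enriques variety of index $m=an+1$. Let $Y_0\in\HK_{2n}$ have a purely non-symplectic automorphism $f_0$ of order $m$. Then, for every $s\ge0$, some \'etale quotient of $Y_0\times Y^s$ has a $\IP^n[2+2as]$-unit.
\end{prop}
\begin{proof}
Since $\gcd(a,m)=1$, we may replace $f_0$ by a power so that $\rho(f_0)=\rho(f)^{-a}$. Let $(b_1,\dots,b_s)\in(\IZ/m)^s$ act on $Y_0\times Y^s$ by
\[
f_0^{b_1+\dots+b_s}\times f^{b_1}\times\dots\times f^{b_s}\,.
\]
The action is free, since it is free on $Y^s$. The class $x=y_0(y_1\cdots y_s)^a$ is invariant, and $x^n$ is the top class. Now apply Lemma \ref{criterion}.
\end{proof}

For $a=1$ we can take $Y_0=Y$. This gives the implication (iii)$\Longrightarrow$(ii) of Theorem \ref{main}.

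\section{Structure of varieties with $\IP^n[k]$-units}\label{structuresection}

\subsection{General properties}
\begin{definition}
We call $X$ \textit{monomial} if $x$ is a multiple of a monomial in the $y_i$, that is, if $|O_1|=1$.
\end{definition}

\begin{lemma}\label{monomial}
The following are equivalent:
\begin{enumerate}
\item $X$ is monomial.
\item $n$ divides every $d_i$.
\item $\gcd(n,|G|)=1$.
\item Some prime divisor of $n$ does not divide $|G|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Corollary \ref{momentcor}(i) gives (i)$\Rightarrow$(ii). Since $|G|$ divides $\prod_i(d_i+1)$, we have (ii)$\Rightarrow$(iii)$\Rightarrow$(iv).

Let $p$ be a prime as in (iv). The length of each orbit $J$ divides $|G|$, so $p\mid d_J$ by \eqref{kappa}. The group $G$ acts on $y^{d/p}$ by a character whose $p$-th power is trivial. As $p\nmid|G|$, this character is trivial. Hence $O_{n/p}=\{d/p\}$, and Corollary \ref{momentcor}(ii) gives (i).
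\end{proof}

\begin{lemma}\label{twoorbits}
Suppose that $X$ is not monomial. Then each prime $p\mid n$ divides some, but not all, of the $m_i$. Consequently, $\kappa_J\le k/2-1$ for every orbit $J\subset I$.
\end{lemma}
\begin{proof}
By Lemma \ref{monomial}, $p$ divides $|G|$, and hence some $m_i$. If it divided all $m_i$, we could choose complete residue systems $S_i$ modulo $m_i^{(p)}$ containing both $0$ and $d_i$. The resulting box would contain the good vectors $0$ and $d$. This contradicts Lemma \ref{replace}(ii), as $p\nmid n+1$. In particular, $G$ has at least two orbits on $I$, and the bound follows from \eqref{kappa}.
\end{proof}

\subsection{The case of small $k$}

\begin{prop}\label{smallk}
The variety $X$ is monomial in each of the following cases:
\begin{enumerate}
\item $n$ is prime and $k<2n$.
\item Some prime $\ell<n$ satisfies $(k/2-1)(n-\ell)<\ell-1$.
\end{enumerate}
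\end{prop}
\begin{proof}
Suppose that $X$ is not monomial. If $n$ is prime, then $n\mid m_J$ for some orbit $J$ by Lemma \ref{twoorbits}. So $n\nmid d_J$, and \eqref{kappa} shows that $n$ divides $|J|$. Thus $k/2-1\ge\kappa_J\ge d_J\ge n-1$, which excludes (i).

Now assume (ii), and put $b=n-\ell$. As $k\ge4$, we have $0<b<\ell$. Hence $\ell\nmid n$ and $\gcd(b,n)=1$. By Lemma \ref{twoorbits}, every orbit $J$ satisfies $b\kappa_J<\ell-1$.

Let $T\in\IN^J$ with $b\kappa_J<|T|<\ell$. The invariant polynomial $\sum_{T'\in GT}\binom\gamma{T'}$ vanishes on $O_b$, because $\sum_{i\in J}\gamma_i=b\kappa_J$ there. By Corollary \ref{momentcor}(iii),
\begin{equation}\label{congruence}
|GT|\cdot\prod_{i\in J}\binom{d_J}{T_i}\equiv0\mod\ell\,.
\end{equation}

First, let $T$ have a single non-zero entry, equal to $\ell-1$. Then $|GT|=|J|$ divides $n\kappa_J$, so it is prime to $\ell$. Thus $\ell$ divides $\binom{d_J}{\ell-1}$, which means that $d_J\not\equiv-1\bmod\ell$. So $\ell$ divides none of the $m_J$, and therefore $\ell\nmid|G|$.

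Next, let $\delta\in\{0,\dots,\ell-1\}$ be the remainder of $d_J$ modulo $\ell$. If $|J|\delta>b\kappa_J$, we can choose $T$ with all $T_i\le\delta$ and $|T|=b\kappa_J+1$. Then $\binom{d_J}{T_i}\equiv\binom\delta{T_i}\not\equiv0\bmod\ell$, and $|GT|$ divides $|G|$. This contradicts \eqref{congruence}. Hence $0\le|J|\delta\le b\kappa_J<\ell$.

By \eqref{kappa}, the numbers $|J|\delta$ and $b\kappa_J$ are congruent modulo $\ell$, so they are equal. This gives $n\delta=bd_J$, and so $n\mid d_J$. As $J$ was arbitrary, $X$ is monomial by Lemma \ref{monomial}, a contradiction.
\end{proof}

\subsection{The case of even $n$}

\begin{prop}\label{even}
If $n$ is even and not a power of $2$, then $X$ is monomial.
\end{prop}

We first deal with the factors for which $m_i$ is odd.

\begin{lemma}\label{oddfactors}
Let $n$ be even and $m_i$ odd. Then $\gamma_i=d_i/n$ on $O_1$.
\end{lemma}
\begin{proof}
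For every $j\in I$ write $m_j=q_jm_j'$ with $q_j=m_j^{(2)}$, and put $\beta_j=(m_j'-1)/2$. Let $S\subset B$ be the box with $S_j=\{\beta_j+sm_j'\mid0\le s<q_j\}$. By \eqref{count},
\[
N(S)=\frac1{|G|}\sum_{g\in G}\prod_c\rho_c(g)^{\beta_c}\,\sigma_{q_c}\bigl(\rho_c(g)^{m'_c}\bigr)\,.
\]
If $g$ has even order, the factor belonging to a $2$-free cycle is zero.

Let $g$ have odd order. If $m_c$ is even, Lemma \ref{characters} with $p=2$ gives $\rho_c(g)^{m_c}=1$, and hence $\rho_c(g)^{m'_c}=1$. If $m_c$ is odd, then $q_c=1$ and $m_c'=m_c$. In both cases, $\sigma_{q_c}(\rho_c(g)^{m_c'})=q_c$ and $\rho_c(g)^{2\beta_c}=\rho_c(g)^{d_c}$. As $y^d$ is invariant, the square of $\prod_c\rho_c(g)^{\beta_c}$ is $1$. This root of unity has odd order, so it equals $1$. Thus every $g$ of odd order contributes positively, and $N(S)>0$.

It follows that $S$ contains some $O_j$. Since $S_i=\{d_i/2\}$, Corollary \ref{momentcor}(i) gives $j=n/2$. Now apply Corollary \ref{momentcor}(ii).
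\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
Suppose that $X$ is not monomial, and let $\ell$ be an odd prime dividing $n$. By Lemma \ref{twoorbits}, some $m_{i_0}$ is odd, and $q:=\max_i m_i^{(\ell)}>1$. Put $U=\{i\in I\mid m_i^{(\ell)}=q\}$. By Lemma \ref{oddfactors}, every odd $m_i$ is congruent to $1$ modulo $n$. So $m_i$ is even for $i\in U$.

Let $L$ be the prime-to-$\ell$ part of $\prod_im_i$, and put $t=Lq/\ell$. For $i\in U$, the class of $t$ in $\IZ/m_i$ has order $\ell$. Define a $G$-equivariant bijection $\tau\colon B\to B$ by
\[
\tau(\alpha)_i\equiv\alpha_i+t\bmod m_i\quad(i\in U),\qquad\tau(\alpha)_i=\alpha_i\quad(i\notin U)\,.
\]
We claim that, for $\alpha\in O_1$ and $i\in I$,
\begin{equation}\label{shift}
\tau(\alpha)_i\equiv\alpha_i+t(n\alpha_i-d_i)\mod\ord\rho_i\,.
\end{equation}
There are three cases.
\begin{itemize}
\item If $m_i$ is odd, then $i\notin U$ and $n\alpha_i=d_i$ by Lemma \ref{oddfactors}.
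\item If $m_i$ is even and $i\notin U$, Lemma \ref{characters} with $p=2$ shows that the $\ell$-part of $\ord\rho_i$ divides $m_i^{(\ell)}$, hence $q/\ell$. The prime-to-$\ell$ part divides $L$ by \eqref{order}. So $\ord\rho_i$ divides $t$.
\item If $i\in U$, Lemma \ref{characters} applies with both $p=2$ and $p=\ell$, so $\ord\rho_i$ divides $m_i$. Moreover, $tn\equiv0$ and $-td_i\equiv t$ modulo $m_i$.
\end{itemize}

The vectors $\alpha$ and $\tau(\alpha)$ have the same stabiliser, which fixes $y^\alpha$ and $y^d$. By \eqref{shift}, it fixes $y^{\tau(\alpha)}$. So $\tau(\alpha)$ lies in some $O_j$. Its coordinates along the orbit of $i_0$ all equal $d_{i_0}/n$, so $j=1$. Thus $\tau$ permutes $O_1$.

For $i\in U$, the $i$-th coordinates of $\alpha,\tau(\alpha),\dots,\tau^{\ell-1}(\alpha)$ are distinct non-negative integers which are congruent modulo $m_i/\ell$. Averaging over $\alpha\in O_1$ gives
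\[
\frac{d_i}n=\E_1(\gamma_i)\ge\frac{\ell-1}{2\ell}\,m_i\ge\frac{m_i}3\,.
\]
This is impossible, since $n\ge6$.
\end{proof}

\subsection{Enriques covers among the factors}
Let $X$ be monomial, say $x=\prod_iy_i^{a_i}$. Then $d_i=na_i\ge2$. Hence $Y_i\in\HK_{2na_i}$ for all $i$, and $\sum_ia_i=k/2$. Note that $a_i$ is prime to $m_i=na_i+1$.

\begin{prop}\label{large}
At least one $a_i$ equals $1$. If $a_i\ge2$, then a cyclic subgroup of $G_i$ of order $m_i$ acts freely on $Y_i$.
\end{prop}
\begin{proof}
The sets $S_i=\{sa_i\mid0\le s<m_i\}$ are complete residue systems modulo $m_i$. Their product contains the good vectors $(sa_i)_{i\in I}$ for $0\le s<\min_im_i$. Lemma \ref{replace}(i) gives $\min_im_i\le n+1$, which is the first assertion.

Let $a_i\ge2$, and let $\zeta$ be a primitive $m_i$-th root of unity. Apply \eqref{count} to the box $B$, with $z_i=\zeta$ and $z_j=1$ for $j\ne i$. The left-hand side is $\sigma_{n+1}(\zeta^{a_i})$. It is non-zero, because $\zeta^{a_i}$ has order $m_i>n+1$. So there is a $g\in G$ such that
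\[
\sigma_{m_i}\bigl(\zeta\rho_{c_0}(g)\bigr)\cdot\prod_{c\neq c_0}\sigma_{m_c}\bigl(\rho_c(g)\bigr)\neq0\,,
\]
where $c_0$ is the cycle of $g$ containing $i$. As $\sigma_{m_i}(\zeta)=0$, we have $g\neq1$.

By Lemma \ref{freecycle}(ii), no cycle $c\ne c_0$ is $p$-free for any $p$. Hence $c_0$ is $p$-free for every prime $p\mid\ord g$. In particular, $\rho_{c_0}(g)\in\mu_{m_i}$, and the non-vanishing of the first factor forces $\rho_{c_0}(g)=\zeta^{-1}$. Lemma \ref{freecycle}(iii) completes the proof.
\end{proof}

\begin{prop}\label{equal}
If all $a_i$ equal $1$ and $|I|>r$, then some $Y_i$ is an Enriques cover.
\end{prop}

For the rest of this subsection, assume that all $a_i$ equal $1$. Put $m=n+1$ and $N=|I|\ge2$, so that $|G|=m^{N-1}$.

\begin{lemma}\label{primepower}
If $m$ is a power of a prime $p$, then some $Y_i$ is an Enriques cover.
\end{lemma}
\begin{proof}
Suppose not, and put $e=m/p$. The group $G$ is a $p$-group. By Lemma \ref{freecycle}(iii), a $p$-free cycle of any $g\neq1$ has $1\neq\rho_c(g)\in\mu_e$. By \eqref{count}, the box $\{0,\dots,e-1\}^I$ therefore contains exactly $e^N/m^{N-1}<e$ good orbits. But its $e$ constant vectors are good.
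\end{proof}

Now let $r\ge2$. Lemma \ref{characters}, applied to two primes dividing $m$, shows that $\rho_i^m=1$ for all $i$. By \eqref{normal} and the invariance of $x$, we get a map
\[
\lambda\colon G\to\Sigma:=\Bigl\{z\in\mu_m^I\Bigm|\prod_iz_i=1\Bigr\},\qquad g\mapsto(\lambda_i(g))_{i\in I}\,.
\]
If $\lambda(g)=\lambda(h)$, then $hg^{-1}$ permutes the $y_i$ without scalars, so $hg^{-1}=1$ by Lemma \ref{freecycle}. Since $|G|=|\Sigma|$, the map $\lambda$ is bijective. It is a bijective $1$-cocycle, of the kind studied in \cite{ESS}, and in general not a homomorphism.

Let $H\subset G_i$ be abelian, and let $p\mid m$ be prime. We say that $i$ is \textit{$p$-full for $H$} if $H$ contains a cyclic group of order $m^{(p)}$ acting freely on $Y_i$. If this holds for all $p\mid m$, the product of these groups is cyclic of order $m$. It acts freely on $Y_i$, because its subgroups of prime order do. So $Y_i$ is then an Enriques cover.

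\begin{lemma}\label{transitive}
If $r\ge2$ and $G$ is transitive on $I$, then the $Y_i$ are Enriques covers.
\end{lemma}
\begin{proof}
Let $D$ be the kernel of the action on $I$. The map $\lambda$ embeds $D$ as a subgroup of $\Sigma\cong\mu_m^{N-1}$. Let $p\mid m$, and suppose that $D$ has no element of order $m^{(p)}$. Then $p^{N-1}$ divides the order of $G/D\subset\sym_N$. By Legendre's formula, this forces $p=2$ and $N$ to be a power of $2$, and $G/D$ contains a Sylow $2$-subgroup of $\sym_N$. So some $g\in G$ has the single cycle $I$. Then $\rho_I(g)=1$, because $x$ is invariant. This contradicts Lemma \ref{freecycle}.

Hence $D$ has an element of order $m^{(p)}$, and by Lemma \ref{freecycle} some index is $p$-full for $D$. As $D$ is normal and $G$ is transitive, every index is. This holds for all $p\mid m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{equal}]
By Lemma \ref{primepower}, we may assume $r\ge2$. We prove the following stronger statement by induction on $N$: \textit{if $N>r$, or if $G$ acts non-trivially on $I$, then some $Y_i$ is an Enriques cover.} By Lemma \ref{transitive}, we may assume that $G$ is not transitive.

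If $G$ acts trivially on $I$, put $J=I$. Otherwise, let $J$ be an orbit of maximal length. Consider the subgroup
\[
H=\{g\in G\mid\lambda_i(g)=1\text{ for all }i\notin J\}\,.
\]
Since $\lambda$ is bijective, $|H|=m^{|J|-1}$. By Lemma \ref{freecycle}(ii), all $p$-free cycles of elements of $H$ lie in $J$. Hence $H$ acts freely on $\prod_{i\in J}Y_i$. It fixes $\prod_{i\in J}y_i$, so by Lemma \ref{criterion} the quotient has a $\IP^n[2|J|]$-unit generated by this class. If $H$ acts non-trivially on $J$, then $J\neq I$ and we conclude by induction.

So assume that $H$ fixes every index in $J$. Then $\lambda$ identifies $H$, as a group, with $\{z\in\mu_m^J\mid\prod z_i=1\}$. Let $p\mid m$, and let $\zeta$ have order $m^{(p)}$. For distinct $i,j\in J$, consider the element of $H$ with entries $\zeta$ at $i$, $\zeta^{-1}$ at $j$, and $1$ elsewhere. One of its cycles $\{i\}$, $\{j\}$ is $p$-free, so $i$ or $j$ is $p$-full for $H$. Thus \textit{at most one index in $J$ fails to be $p$-full}. If $J=I$, then $|J|>r$, and some index is $p$-full for all $p\mid m$.

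Finally, let $J$ be an orbit of maximal length $|J|\ge2$. For a prime $p>|J|$ dividing $m$, all $p$-elements of $G$ act trivially on $I$. So the Sylow $p$-subgroup of $H$ consists of all $p$-elements of $G$ which fix the $y_i$ with $i\notin J$. It is therefore normal in $G$. As $G$ is transitive on $J$, every index in $J$ is $p$-full. There are fewer than $|J|$ primes $p\le|J|$, and each rules out at most one index. So again some index is $p$-full for all $p\mid m$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{structure}]
By Propositions \ref{large} and \ref{equal}, it suffices to show that $X$ is monomial. In cases (a), (c), and (d), this is Proposition \ref{even}, Proposition \ref{smallk}, and Lemma \ref{monomial}, respectively.

Case (b) reduces to the others. For $n=3$ and $n=4$ we have $k=4$, and (c) holds, with $\ell=3$ if $n=4$. For $n\ge5$ we have $k/2-1\le\max\{r,2\}<n-1$. So (c) holds if $n$ is prime. If $n$ is composite, either $n=10$ and (a) holds, or (c) holds by Lemma \ref{primes}.
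\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ have a $\IP^n[2r+2]$-unit, and apply Theorem \ref{structure}. We have $\sum_ia_i=r+1$ and some $a_i$ equals $1$, so all $a_i\le r$. Parts (ii) and (iii) of that theorem give the first assertion. If no factor has dimension greater than $2n$, all $a_i$ equal $1$, and we get (i)$\Longrightarrow$(iii). The implication (iii)$\Longrightarrow$(ii) was shown in Section \ref{constructionsection}, and (ii)$\Longrightarrow$(i) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allk}]
We have $n\ge5$. If $X$ is monomial, Propositions \ref{large} and \ref{equal} give a free cyclic action of order at least $n+1$. Otherwise, $n$ is odd by Proposition \ref{even}, so it has a prime divisor $p\ge5$. By Lemma \ref{monomial}, $G$ contains an element of order $p$. By Lemma \ref{freecycle}, it generates a group acting freely on some $Y_i$ with $p\mid m_i$. As $m_i\ge5$, this factor is hyperk\"ahler.
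\end{proof}

\section{Further remarks}\label{remarks}

\subsection{The case $k=6$}
In \cite[Sect.\ 6.3]{Krug}, a strict Enriques variety of index $2n+1$ is suggested as a second possible source of $\IP^n[6]$-units. For $n\ge5$ and $r\le2$ there is no third.

\begin{cor}\label{six}
Let $n\ge5$, and let $n+1$ have at most two distinct prime divisors. A variety with $\IP^n[6]$-unit exists if and only if one of the following holds:
\begin{enumerate}
\item There is a strict Enriques variety of index $n+1$.
\item There is a strict Enriques variety of index $2n+1$, and some $Y_0\in\HK_{2n}$ has a purely non-symplectic automorphism of order $2n+1$.
\end{enumerate}
\end{cor}
\begin{proof}
Both conditions are sufficient by Proposition \ref{construction}. Conversely, by Theorem \ref{structure}, the tuple $(a_i)$ is $(1,1,1)$ or $(1,2)$. In the first case, the same theorem gives (i). In the second, $|G|=2n+1$ and $G$ preserves both factors. By Proposition \ref{large}, $G$ is cyclic and acts freely on $Y_2$. So $\rho_2$ is injective, and so is $\rho_1=\rho_2^{-2}$. This gives (ii).
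\end{proof}

\subsection{Factors of known deformation type}
The known types are $\mathrm{K3}^{[d]}$ with $b_2=23$ and generalised Kummer with $b_2=7$ (in dimension at least $4$), and O'Grady's two types in dimensions $6$ and $10$. We use two results here. If a cyclic group of order $m$ acts freely on a hyperk\"ahler manifold, then $\varphi(m)<b_2$, where $\varphi$ is Euler's function \cite[Prop.\ 2.9]{OS}. By the recent preprint \cite[Thm.\ 1.1(a)]{MM}, every automorphism of odd prime order of a projective manifold of $\mathrm{K3}^{[d]}$-type has a fixed point.

\begin{prop}\label{known}
Let $n\ge3$, and let $X$ have a $\IP^n[2r+2]$-unit. If all factors of $\widehat X$ are of known deformation type, then they all have dimension $2n$, and one of them covers a strict Enriques variety of index $n+1$.
\end{prop}
\begin{proof}
By Theorem \ref{structure}, we only have to exclude a factor $Y$ which is an Enriques cover of index $m=an+1$ with $2\le a\le r$. In this situation $n\ge5$, so $m\ge11$ and $\dim Y\ge20$. If $Y$ is of Kummer type, then $m\in\{12,14,18\}$. If $Y$ is of $\mathrm{K3}^{[d]}$-type, then $m$ is a power of $2$, so $m\in\{16,32\}$. Since $m-1=an$ is composite, only $m=16$ remains. Then $(a,n)=(3,5)$, which contradicts $a\le r=2$.
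\end{proof}

\subsection{Degrees below $2r+2$}
The bound $k\ge2r+2$ in Theorem \ref{structure}(iii) is the natural limit of the method. Let $r\ge2$, and write $n+1=q_1\cdots q_r$ as a product of coprime prime powers. Suppose that $Y_1,\dots,Y_r\in\HK_{2n}$ have purely non-symplectic automorphisms $f_i$ of order $n+1$, all with the same value $\rho(f_i)$, such that $\langle f_i^{q_i}\rangle$ acts freely on $Y_i$. Then the group
\[
\bigl\{f_1^{b_1}\times\dots\times f_r^{b_r}\bigm|b_1+\dots+b_r\equiv0\bmod n+1\bigr\}
\]
acts freely on $\prod_iY_i$. Indeed, an element of prime order $p$ has at least two non-trivial components, and $p$ divides only one $q_i$. By Lemma \ref{criterion}, the quotient has a $\IP^n[2r]$-unit, although no $\langle f_i\rangle$ was required to act freely. For $n+1=6$, this is the configuration described at the end of \cite[Sect.\ 5.2]{Krug}. We do not know whether such automorphisms exist.

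\subsection{The remaining cases}
For $n=2$ there are varieties with $\IP^n[k]$-units which are not monomial; see \cite[Sect.\ 6.2]{Krug}. We do not know whether there are any with $n\ge3$. For such an example, $n$ would be odd or a power of $2$, the degree $k$ would lie outside the ranges (b) and (c) of Theorem \ref{structure}, and every prime divisor of $n$ would divide the order of the fundamental group.

\begin{thebibliography}{BNWS11}

\bibitem[BHP01]{BHP}
R.~C. Baker, G.~Harman, and J.~Pintz.
\newblock The difference between consecutive primes, II.
\newblock {\em Proc. London Math. Soc. (3)}, 83:532--562, 2001.

\bibitem[Bea83]{Bea}
A.~Beauville.
\newblock Some remarks on K\"ahler manifolds with $c_1=0$.
\newblock In {\em Classification of algebraic and analytic manifolds (Katata, 1982)}, Progr. Math. 39, pages 1--26. Birkh\"auser, 1983.

\bibitem[BGGG25]{BGGG}
S.~Billi, F.~Giovenzana, L.~Giovenzana, and A.~Grossi.
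\newblock Non-existence of Enriques manifolds from OG10 type manifolds.
\newblock {\em arXiv:2501.06893}, 2025.

\bibitem[BNWS11]{BNWS}
S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen, and A.~Sarti.
\newblock Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties.
\newblock {\em J. Math. Pures Appl. (9)}, 95:553--563, 2011.

\bibitem[ESS99]{ESS}
P.~Etingof, T.~Schedler, and A.~Soloviev.
\newblock Set-theoretical solutions to the quantum Yang--Baxter equation.
\newblock {\em Duke Math. J.}, 100:169--209, 1999.

\bibitem[Haj42]{Haj}
G.~Haj\'os.
\newblock \"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter.
\newblock {\em Math. Z.}, 47:427--467, 1942.

\bibitem[HNW11]{HNW}
D.~Huybrechts and M.~Nieper-Wi{\ss}kirchen.
\newblock Remarks on derived equivalences of Ricci-flat manifolds.
\newblock {\em Math. Z.}, 267:939--963, 2011.

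\bibitem[Kru18]{Krug}
A.~Krug.
\newblock Varieties with $\mathbb P$-units.
\newblock {\em Trans. Amer. Math. Soc.}, 370:7959--7983, 2018. arXiv:1604.03537.

\bibitem[MM26]{MM}
E.~Macr\`i and G.~Mongardi.
\newblock The classification of Enriques manifolds of $\mathrm{K3}^{[n]}$-type.
\newblock {\em arXiv:2612.39645}, 2026.

\bibitem[Nag52]{Nag}
J.~Nagura.
\newblock On the interval containing at least one prime number.
\newblock {\em Proc. Japan Acad.}, 28:177--181, 1952.

\bibitem[OS11]{OS}
K.~Oguiso and S.~Schr\"oer.
\newblock Enriques manifolds.
\newblock {\em J. Reine Angew. Math.}, 661:215--235, 2011.

\bibitem[RS62]{RS}
J.~B. Rosser and L.~Schoenfeld.
\newblock Approximate formulas for some functions of prime numbers.
\newblock {\em Illinois J. Math.}, 6:64--94, 1962.

\bibitem[SS09]{SS}
S.~Szab\'o and A.~D. Sands.
\newblock {\em Factoring groups into subsets}.
\newblock CRC Press, 2009.

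\end{thebibliography}

\end{document}
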